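\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,amsfonts,times}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}

\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Covariance Condition for Spectral Gap: Fast Mixing in Ising Models Beyond the Spectral Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eldan, Koehler and Zeitouni showed that the Glauber dynamics of an Ising model with interaction matrix $J\succeq0$ has spectral gap at least $1-\|J\|_{OP}$. We prove an estimate that contains theirs and is nontrivial for every $J$. If $\chi$ is the supremum over external fields of the norm of the covariance matrix, then the worst-case spectral gap and entropy tensorization constant both lie between $\chi^{-1}e^{(1-\|J\|_{OP})\chi-1}$ and $\chi^{-1}$. The exponent is optimal up to a factor of four whenever $\|J\|_{OP}>1$. We also show that for a single Ising measure with bounded $\|J\|_{OP}$, spectral independence implies a dimension-free spectral gap, tensorization of entropy and mixing in $O(n\log n)$ steps, with no assumption on degrees or marginals. For interactions of bounded norm, the spectral condition is thereby replaced with one that is necessary as well as sufficient.
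\end{abstract}

\section{Introduction}
This paper asks which Ising models with dense, signed interactions have rapidly mixing Glauber dynamics. Given a symmetric $n\times n$ matrix $J$ and an external field $h\in\RR^n$, the model is the probability measure
\begin{equation}\label{eq:ising}
\nu_{J,h}(x)\propto\exp\Big(\frac12\langle x,Jx\rangle+\langle h,x\rangle\Big),\qquad x\in\{\pm1\}^n .
\end{equation}
Adding a multiple of the identity to $J$ leaves this measure unchanged. We may therefore take $J\succeq0$, and we put $\kappa=\|J\|_{OP}$. In the continuous time \emph{Glauber dynamics}, each spin $X_i$ is redrawn at rate one according to its law given the other spins $X_{\sim i}$.

Two constants govern the convergence of this chain. The \emph{spectral gap} $\gamma(\nu)$ and the \emph{entropy tensorization constant} $\alpha(\nu)$ are the largest numbers for which
\[
\gamma\Var_\nu(\varphi)\le\cE_\nu(\varphi,\varphi):=\sum_{i}\Var(\varphi\mid X_{\sim i}),
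\qquad
\alpha\Ent_\nu(f)\le\cH_\nu(f):=\sum_{i}\Ent(f\mid X_{\sim i})
\]
hold for all $\varphi$ and all $f>0$. Here $X\sim\nu$, and conditional variances and entropies are averaged over the conditioning. One has $\alpha\le\gamma\le1$, and a lower bound on $\alpha$ implies the modified log-Sobolev inequality; see \cite{CMT}.

Following work of Bauerschmidt and Bodineau \cite{BB}, Eldan, Koehler and Zeitouni \cite[Theorem 1]{EKZ} proved that
\begin{equation}\label{eq:ekz}
\gamma(\nu_{J,h})\ge1-\kappa\qquad\text{for all $h$, whenever }0\preceq J\prec\Id .
\end{equation}
Entropic versions were obtained in \cite{AJKPV1,CE,Lee}. The threshold $\kappa=1$ is attained by the Curie--Weiss model, and above it sampling is computationally hard in the worst case \cite{GKK}. Nevertheless, many models with $\kappa>1$ mix rapidly. For the Sherrington--Kirkpatrick (SK) model, \eqref{eq:ekz} covers $\beta<1/4$. This range was extended to $\beta<0.295$ in \cite{AKV}, to $\beta<1/2$ in \cite{Wang}, slightly past $1/2$ in \cite{BLO}, and, at zero field, to $\beta<1$ in \cite{OAI}. Wang's result rests on a deterministic criterion involving the matrix $(\tanh J_{ij})_{i\ne j}$, and a one-sided strengthening due to Guo and Zhang is announced in \cite{Wang}. All of these are sufficient conditions.

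A natural necessary condition comes from testing the Poincar\'e inequality on linear functions:
\begin{equation}\label{eq:linear}
\gamma(\nu)\Var_\nu\langle u,X\rangle\le\sum_iu_i^2\Var_\nu(X_i)\le|u|^2 .
\end{equation}
Thus a gap that is uniform in the field requires a bound on the \emph{susceptibility}
\[
\chi(J):=\sup_{h\in\RR^n}\|\Cov(\nu_{J,h})\|_{OP}.
\]
Likewise, a gap for all conditionings of one measure requires \emph{spectral independence} \cite{ALO}, as was pointed out in \cite{AJKPV2}.

The converses known to us need further hypotheses. The criteria of Chen and Eldan \cite{CE} and of Bauerschmidt and Dagallier \cite{BD} use the susceptibility of $sJ$ for all $s\in[0,1]$, that is, at all higher temperatures. The theorem of Chen, Liu and Vigoda \cite{CLV} starts from spectral independence, but assumes bounded degrees and a lower bound on all conditional marginals. The dependence on the degree was recently removed in \cite{DF}, still under a marginal bound. For \eqref{eq:ising}, such a bound forces the sums $\sum_{j\ne i}|J_{ij}|$ to be bounded. This excludes the models that motivated \eqref{eq:ekz}, since in the SK model these sums are of order $\sqrt n$.

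We show that a bound on $\kappa$, of any size, is the only extra hypothesis needed. Our first result is that for every $J\succeq0$, with $\chi=\chi(J)$,
\begin{equation}\label{eq:main}
\frac1\chi\,e^{(1-\kappa)\chi-1}\ \le\ \inf_h\alpha(\nu_{J,h})\ \le\ \inf_h\gamma(\nu_{J,h})\ \le\ \frac1\chi .
\end{equation}
Since $e^{u-1}\ge u$, the left side is never smaller than $1-\kappa$. For $\kappa\le1$, \eqref{eq:main} determines both constants up to a factor $e$. For each $\kappa>1$, the exponential dependence on $\chi$ is unavoidable.

Our second result concerns one measure, at one temperature and one field. If it is $\eta$-spectrally independent, then $\gamma\ge\PP(|g|\ge\sqrt\kappa)^\eta$, with $g$ a standard Gaussian, and $\alpha$ is bounded below in terms of $\kappa$ and $\eta$ alone. The exponent in the bound on $\gamma$ is asymptotically exact as $\kappa\to\infty$.

The key idea is to compare two stochastic localizations \cite{Eldan}, each viewed as a noisy observation of $X$, as in \cite{EM}. Observing $J^{1/2}X$ in Gaussian noise removes the interaction, but passes through other Ising models about which we know nothing. Observing $\sqrt\kappa X$ in Gaussian noise changes only the field, so our hypothesis controls it, but it never weakens the interaction. However, the second observation is more informative than the first, and so it leaves less entropy. We can therefore run one localization and finish with the other. For the second result, the role of the marginal bound is played by a subgaussian estimate that holds for every spectrally independent measure.

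Section \ref{sec:main} proves \eqref{eq:main}, and Section \ref{sec:si} treats spectral independence. Mixing times are the subject of Section \ref{sec:mix}. Section \ref{sec:block} gives a comparison with block dynamics that is valid for all Ising models. Section \ref{sec:ex} contains examples, and Appendix \ref{sec:sharp} shows that the exponents are sharp.

\section{Poincar\'e and entropy inequalities}\label{sec:main}
Let $X\sim\nu$, and let $U$ be a random variable on the same probability space. With $\Phi(u)=u\log u$, we use the notation
\[
\Ent(f\mid U)=\EE\,\Phi(f(X))-\EE\,\Phi\big(\EE[f(X)\mid U]\big).
\]
The number $\Var(\varphi\mid U)$ is defined in the same way with $\Phi(u)=u^2$. If $U'$ is generated from $U$ using independent randomness, Jensen's inequality gives the \emph{data processing inequality}
\begin{equation}\label{eq:dp}
\Ent(f\mid U)\le\Ent(f\mid U').
\end{equation}
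Since $\Ent(1+\epsilon\varphi\mid U)=\frac{\epsilon^2}2\Var(\varphi\mid U)+O(\epsilon^3)$, every linear inequality between such entropies implies the same inequality between variances.

\begin{theorem}\label{thm:main}
Let $J\succeq0$, $\kappa=\|J\|_{OP}$ and $\chi=\chi(J)$. For every field $h$, every $t\in[0,\kappa]$ and every $f>0$, the measure $\nu=\nu_{J,h}$ satisfies
\begin{equation}\label{eq:maint}
(1-\kappa+t)\,e^{-t\chi}\,\Ent_\nu(f)\le\cH_\nu(f).
\end{equation}
In particular, $\gamma(\nu)\ge\alpha(\nu)\ge e^{-\kappa\chi}$, and \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
For a matrix $A\succeq0$, consider the observation
\[
Y_A=A^{1/2}X+G,
\]
where $G$ is a standard Gaussian vector independent of $X$. By Bayes' rule,
\begin{equation}\label{eq:posterior}
\text{the law of $X$ given $Y_A$ is }\ \nu_{J-A,\;h+A^{1/2}Y_A}.
\end{equation}
We need a lower and an upper bound on the entropy that remains after this observation. The lower bound is the entropic stability estimate of Chen and Eldan \cite{CE}, whose proof is recalled in Subsection \ref{sec:cons}.

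\begin{lemma}\label{lem:cons}
For every $A\succeq0$,
\[
\Ent(f\mid Y_A)\ge\exp\Big(-\|A\|_{OP}\int_0^1\chi(J-sA)\,ds\Big)\Ent_\nu(f).
\]
\end{lemma}

The upper bound is proved in Subsection \ref{sec:comp}. It requires no assumption on the correlations of $\nu$.

\begin{lemma}\label{lem:comp}
For every $t\in[0,\kappa]$, we have $(1-\kappa+t)\Ent(f\mid Y_{t\Id})\le\cH_\nu(f)$.
\end{lemma}

We may assume that $1-\kappa+t>0$. Because $\chi(J-st\,\Id)=\chi$ for all $s$, Lemma \ref{lem:cons} gives $\Ent(f\mid Y_{t\Id})\ge e^{-t\chi}\Ent_\nu(f)$. Together with Lemma \ref{lem:comp}, this proves \eqref{eq:maint}. The choice $t=\kappa$ yields $\alpha\ge e^{-\kappa\chi}$.

The upper bound in \eqref{eq:main} follows from \eqref{eq:linear}. For the lower bound, take $t=\kappa-1+1/\chi$. Some field makes $X_1$ unbiased, so $\chi\ge1$ and hence $t\le\kappa$. It is clear that $t\ge0$ when $\kappa\ge1$. When $\kappa<1$, this follows from \eqref{eq:ekz} and \eqref{eq:linear}, which give
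\begin{equation}\label{eq:chi}
\chi(J)\le\frac1{1-\|J\|_{OP}}\qquad\text{for }0\preceq J\prec\Id .
\end{equation}
With this $t$, the coefficient in \eqref{eq:maint} is the left side of \eqref{eq:main}.
\end{proof}

\subsection{Conservation of entropy}\label{sec:cons}
\begin{proof}[Proof of Lemma \ref{lem:cons}]
Let $B_s$ be a Brownian motion independent of $X$, and put $Z_s=sA^{1/2}X+B_s$, so that $(X,Z_1)$ has the law of $(X,Y_A)$. The law of $X$ given $(Z_r)_{r\le s}$ is $\nu_s=\nu_{J-sA,\,h+A^{1/2}Z_s}$. Let $a_s$ be its mean. It satisfies the localization equation
\[
d\nu_s(x)=\nu_s(x)\langle A^{1/2}(x-a_s),dW_s\rangle,
\]
where $W_s=Z_s-\int_0^sA^{1/2}a_r\,dr$ is a Brownian motion in the filtration of $Z$; see \cite{EM}.

Put $M_s=\int f\,d\nu_s$, and let $a_s'$ be the mean of $\rho_s=f\nu_s/M_s$. Then $dM_s=M_s\langle A^{1/2}(a_s'-a_s),dW_s\rangle$, and It\^o's formula gives
\[
\frac d{ds}\Ent(f\mid Z_s)=-\frac d{ds}\EE[M_s\log M_s]=-\frac12\EE\big[M_s|A^{1/2}(a_s'-a_s)|^2\big].
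\]
The Hessian of the logarithmic Laplace transform of $\nu_s$ is everywhere at most $\chi_s\Id$, where $\chi_s=\chi(J-sA)$. By the variational formula for relative entropy,
\[
\langle u,a_s'-a_s\rangle\le D(\rho_s\|\nu_s)+\chi_s|u|^2/2\qquad\text{for all }u,
\]
and so $|a_s'-a_s|^2\le2\chi_sD(\rho_s\|\nu_s)$. Since $\EE[M_sD(\rho_s\|\nu_s)]=\Ent(f\mid Z_s)$, we obtain
\[
\frac d{ds}\Ent(f\mid Z_s)\ge-\|A\|_{OP}\,\chi_s\Ent(f\mid Z_s).
\]
Integrating over $[0,1]$ proves the lemma.
\end{proof}

\subsection{Comparing two observations}\label{sec:comp}
\begin{proof}[Proof of Lemma \ref{lem:comp}]
We first recover the known entropic form of \eqref{eq:ekz}:
\begin{equation}\label{eq:base}
\alpha(\nu_{J,h})\ge1-\|J\|_{OP}\qquad\text{for }0\preceq J\prec\Id .
\end{equation}
For such $J$, Lemma \ref{lem:cons} with $A=J$ and \eqref{eq:chi} give
\[
\Ent(f\mid Y_J)\ge\exp\Big(-\int_0^1\frac{\kappa\,ds}{1-(1-s)\kappa}\Big)\Ent_\nu(f)=(1-\kappa)\Ent_\nu(f).
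\]
By \eqref{eq:posterior}, the spins are independent given $Y_J$. Tensorization of entropy for product measures and \eqref{eq:dp} then show that $\Ent(f\mid Y_J)\le\sum_i\Ent(f\mid X_{\sim i},Y_J)\le\cH_\nu(f)$. This proves \eqref{eq:base}.

Now let $J\succeq0$ be arbitrary. The case $\kappa=0$ is contained in \eqref{eq:base}, so assume that $\kappa>0$ and $\kappa-t<1$. Put $N=J/\kappa$, so that $0\preceq N\preceq\Id$. With a fresh standard Gaussian vector $G'$, define
\[
Y'=N^{1/2}Y_{t\Id}+(\Id-N)^{1/2}G'=(tN)^{1/2}X+\big(N^{1/2}G+(\Id-N)^{1/2}G'\big).
\]
The last bracket is a standard Gaussian vector independent of $X$. Hence $(X,Y')$ has the law of $(X,Y_{tN})$. By \eqref{eq:posterior}, the law of $X$ given $Y'$ is an Ising measure with interaction $(\kappa-t)N$, to which \eqref{eq:base} applies. Using \eqref{eq:dp} in the first and last steps,
\[
(1-\kappa+t)\Ent(f\mid Y_{t\Id})\le(1-\kappa+t)\Ent(f\mid Y')\le\sum_i\Ent(f\mid X_{\sim i},Y')\le\cH_\nu(f).\qedhere
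\]
\end{proof}

\begin{remark}
For $t=\kappa$, the argument uses only that the reference measure is a product and that $|x|$ is constant on its support. Thus $\alpha\ge e^{-\kappa\chi}$ also holds for quadratic interactions between spins valued in a unit sphere, with arbitrary single-site measures. This includes the Potts and $O(N)$ models.
\end{remark}

\section{Spectral independence at a single field}\label{sec:si}
The susceptibility involves every external field. We now fix the field and use only conditional laws of the given measure.

\begin{definition}[\cite{ALO}]
A \emph{pinning} of $\nu$ is a conditional law $\pi=\nu(\,\cdot\mid X_{S^c}=x_{S^c})$, regarded as a measure on $\{\pm1\}^S$, where $\emptyset\ne S\subseteq[n]$. We write $m_i$ and $v_i$ for the mean and variance of $x_i$ under $\pi$. The measure $\nu$ is \emph{$\eta$-spectrally independent} if every pinning satisfies $\Cov(\pi)\preceq\eta\,\mathrm{diag}(v_i)$.
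\end{definition}

We will use this property in its dual form: for every pinning $\pi$ and every $\varphi$,
\begin{equation}\label{eq:dual}
\sum_{i\in S}\frac{\Cov_\pi(\varphi,x_i)^2}{v_i}\le\eta\Var_\pi(\varphi).
\end{equation}
To see this, put $c_i=\Cov_\pi(\varphi,x_i)/v_i$ and note that
\[
\sum_iv_ic_i^2=\Cov_\pi(\varphi,\langle c,x\rangle)\le\Big(\Var_\pi(\varphi)\cdot\eta\sum_iv_ic_i^2\Big)^{1/2}.
\]
For $t\ge0$, let $\theta(t)=\PP(|g|\ge\sqrt t)$, where $g$ is a standard Gaussian variable.

\begin{theorem}\label{thm:si}
Suppose that $\nu=\nu_{J,h}$ is $\eta$-spectrally independent, where $J\succeq0$ and $\kappa=\|J\|_{OP}$. Then
\begin{equation}\label{eq:sigap}
\gamma(\nu)\ge\max_{0\le t\le\kappa}(1-\kappa+t)\,\theta(t)^\eta\ge\theta(\kappa)^\eta .
\end{equation}
Moreover, $\alpha(\nu)\ge\theta(\kappa)^{1+2R}$, where
\[
R=\big(L+L^2\theta(\kappa)^{-\eta}\big)e^{3\eta^2\kappa^2},\qquad L=\kappa+\kappa^2e^{2\kappa}.
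\]
\end{theorem}

The choice $t=0$ in \eqref{eq:sigap} is again \eqref{eq:ekz}. We have not optimized the bound on $\alpha$; its point is that it does not depend on $n$ or $h$.

\begin{proof}
Let $S\subseteq[n]$ contain each site independently with probability $\theta$, independently of $X$. Let $U_\theta=(S,X_{S^c})$ be the observation in which the spins in $S$ are erased.

The pointwise minimum of the densities of $\mathcal N(\sqrt t,1)$ and $\mathcal N(-\sqrt t,1)$ has mass $\theta(t)$. So for $\theta=\theta(t)$ there are probability measures $\omega,\omega_+,\omega_-$ with
\[
\mathcal N(\pm\sqrt t,1)=\theta\,\omega+(1-\theta)\,\omega_\pm .
\]
We can therefore generate $Y_{t\Id}$ from $U_\theta$, by drawing its $i$th coordinate from $\omega$ if $i\in S$ and from $\omega_{X_i}$ otherwise. (This is the classical comparison of a binary-input channel with an erasure channel.) Lemma \ref{lem:comp} and \eqref{eq:dp} now give, for every Ising measure and every $t\in[0,\kappa]$,
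\begin{equation}\label{eq:erasure}
(1-\kappa+t)\Ent(f\mid U_{\theta(t)})\le\cH_\nu(f),\qquad
(1-\kappa+t)\Var(\varphi\mid U_{\theta(t)})\le\cE_\nu(\varphi,\varphi).
\end{equation}
It remains to bound the left sides from below. For any set function $\psi$, the polynomial $\Psi(\theta)=\EE\psi(S)$ satisfies
\begin{align}
\theta\,\Psi'(\theta)&=\EE\sum_{i\in S}\big[\psi(S)-\psi(S\setminus i)\big],\label{eq:d1}\\
\theta^2\Psi''(\theta)&=\EE\sum_{i,j\in S,\ i\ne j}\big[\psi(S)-\psi(S\setminus i)-\psi(S\setminus j)+\psi(S\setminus\{i,j\})\big].\label{eq:d2}
\end{align}
Below, $\pi$ denotes the random pinning determined by $U_\theta$.

\medskip\noindent\emph{Variance.} This step is the usual local-to-global argument \cite{ALO,CLV}. Take $\psi(S)=\Var(\varphi\mid X_{S^c})$. By the law of total variance, \eqref{eq:d1} and \eqref{eq:dual},
\[
\theta\,\Psi'(\theta)=\EE\sum_{i\in S}\frac{\Cov_\pi(\varphi,x_i)^2}{v_i}\le\eta\,\Psi(\theta).
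\]
Hence $\Var(\varphi\mid U_\theta)=\Psi(\theta)\ge\theta^\eta\Psi(1)=\theta^\eta\Var_\nu(\varphi)$. With \eqref{eq:erasure}, this proves \eqref{eq:sigap}.

\medskip\noindent\emph{Entropy.} Here we need to control covariances divided by $v_iv_j$, whereas spectral independence controls them divided by $\sqrt{v_iv_j}$. The following lemma is deduced from \eqref{eq:sigap} in the two subsections below.

\begin{lemma}\label{lem:pair}
For every pinning $\pi$ of $\nu$ and every $u\in\RR^S$,
\[
\sum_{i\ne j}u_iu_j\frac{\Cov_\pi(x_i,x_j)}{v_iv_j}\le R\,|u|^2 .
\]
\end{lemma}

Take $\psi(S)=\Ent(f\mid X_{S^c})$. For $T\subseteq S$, put
\[
f_T=\frac{\EE_\pi[f\mid x_T]}{\EE_\pi f},\qquad D_T=\EE_\pi[f_T\log f_T].
\]
For fixed $S$, the difference $\psi(S)-\psi(S\setminus T)$ is the average of $(\EE_\pi f)D_T$ over $X_{S^c}$. Therefore \eqref{eq:d1} and \eqref{eq:d2} become
\[
\theta\,\Psi'=\EE\Big[(\EE_\pi f)\sum_{i\in S}D_i\Big],\qquad
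\theta^2\Psi''=\EE\Big[(\EE_\pi f)\sum_{i\ne j}(D_i+D_j-D_{ij})\Big].
\]
Write $f_i=1+\delta_i(x_i-m_i)/v_i$. Then $\delta_i$ is the change in the mean of $x_i$ when $\pi$ is weighted by $f$, and Pinsker's inequality gives $\delta_i^2\le2D_i$. We bound the pair terms using $\log z\le z-1$, in the spirit of the two-step estimate of \cite{CGM}:
\[
D_i+D_j-D_{ij}=\EE_\pi\Big[f_{ij}\log\frac{f_if_j}{f_{ij}}\Big]\le\EE_\pi[f_if_j]-1=\delta_i\delta_j\frac{\Cov_\pi(x_i,x_j)}{v_iv_j}.
\]
By Lemma \ref{lem:pair}, the sum over $i\ne j$ is at most $2R\sum_iD_i$. Thus $\theta\Psi''\le2R\Psi'$, which says that $\theta^{-2R}\Psi'(\theta)$ is nonincreasing. Since $\Psi(0)=0$,
\[
\Psi(\theta)\ge\Psi'(\theta)\int_0^\theta(s/\theta)^{2R}\,ds=\frac{\theta\,\Psi'(\theta)}{1+2R}.
\]
It follows that $\Ent(f\mid U_\theta)\ge\theta^{1+2R}\Ent_\nu(f)$. Applying \eqref{eq:erasure} with $t=\kappa$ completes the proof.
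\end{proof}

\subsection{Linear statistics are subgaussian}
The local field at a site may range over an interval of length of order $\sqrt n$, so conditional marginals need not be bounded below. The next lemma shows that the local field is nevertheless concentrated on scale one. It does not use the Ising structure. The proof reveals the spins in an adaptively chosen order.

\begin{lemma}\label{lem:subg}
If $\pi$ is an $\eta$-spectrally independent measure of full support on $\{\pm1\}^S$, then for all $a\in\RR^S$,
\[
\EE_\pi e^{\langle a,x-m\rangle}\le e^{\eta^2|a|^2/2}.
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$, the empty case being trivial. Let $\ell=\langle a,x\rangle$ and $c_i=\Cov_\pi(\ell,x_i)/v_i$. By \eqref{eq:dual} and the definition of spectral independence,
\[
\sum_iv_ic_i^2\le\eta\Var_\pi(\ell)\le\eta^2\sum_iv_ia_i^2 .
\]
Hence some site $j$ has $|c_j|\le\eta|a_j|$. We have $\EE_\pi[\ell\mid x_j]-\EE_\pi\ell=c_j(x_j-m_j)$. Applying the induction hypothesis conditionally on $x_j$, and then Hoeffding's lemma, we get
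\[
\EE_\pi e^{\ell-\EE_\pi\ell}\le e^{\eta^2(|a|^2-a_j^2)/2}\,\EE_\pi e^{c_j(x_j-m_j)}\le e^{\eta^2(|a|^2-a_j^2)/2+c_j^2/2}\le e^{\eta^2|a|^2/2}.\qedhere
\]
\end{proof}

\subsection{The pair correlation matrix is bounded above}
Since $\|J-\frac\kappa2\Id\|_{OP}\le\kappa/2$, every row of $J$ satisfies
\begin{equation}\label{eq:row}
\sum_{j\ne i}J_{ij}^2\le\kappa^2/4 .
\end{equation}
Also, the off-diagonal part of any principal submatrix of $J$ has norm at most $\kappa$, being the difference of two matrices between $0$ and $\kappa\Id$.

\begin{proof}[Proof of Lemma \ref{lem:pair}]
The pinning $\pi$ is an $\eta$-spectrally independent Ising measure whose interaction is a principal submatrix of $J$. As $\theta(\cdot)$ is decreasing, \eqref{eq:sigap} gives $\gamma(\pi)\ge\theta(\kappa)^\eta$. In this proof, all indices lie in $S$ and all expectations are under $\pi$.

Let $b_i(x)=h_i'+\sum_{j\ne i}J_{ij}x_j$ be the local field, where $h'$ is the external field of $\pi$. Given $x_{\sim i}$, the spin $x_i$ has mean $\tanh b_i$ and variance $\sech^2b_i$. Define
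\[
g_i=\frac{\tanh b_i-m_i}{v_i},\qquad w_i=\frac{\sech^2b_i}{v_i}.
\]
The function $q=\log\sech^2$ satisfies $|q'|\le2$ and $-2\le q''\le0$.

We first bound $\EE w_i^2$. Put $\bar b=\EE b_i$, $Z=b_i-\bar b$ and $\sigma=\eta\kappa/2$. By Lemma \ref{lem:subg} and \eqref{eq:row}, $\EE e^{\lambda Z}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda$, and in particular $\EE Z^2\le\sigma^2$. Concavity of $q$ gives
\[
\EE\sech^4b_i\le e^{2q(\bar b)}\,\EE e^{2q'(\bar b)Z}\le e^{2q(\bar b)+8\sigma^2}.
\]
The law of total variance and Jensen's inequality give
\[
v_i\ge\EE\sech^2b_i\ge e^{\EE q(b_i)}\ge e^{q(\bar b)-\sigma^2}.
\]
Therefore
\begin{equation}\label{eq:w}
\EE w_i^2\le e^{10\sigma^2}\le e^{3\eta^2\kappa^2}.
\end{equation}

Next, let $\partial_jF=\frac12(F|_{x_j=1}-F|_{x_j=-1})$, and define a matrix $K(x)$ by $\partial_jg_i=w_iK_{ij}$. Its diagonal vanishes. For $i\ne j$, the mean value theorem gives $K_{ij}=J_{ij}e^{q(b')-q(b_i)}$ for some $b'$ with $|b'-b_i|\le2|J_{ij}|$. Since $|J_{ij}|\le\kappa/2$,
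\[
|K_{ij}-J_{ij}|\le|J_{ij}|\big(e^{4|J_{ij}|}-1\big)\le4e^{2\kappa}J_{ij}^2 .
\]
By \eqref{eq:row}, the row and column sums of these errors are at most $\kappa^2e^{2\kappa}$. Hence $\|K(x)\|_{OP}\le L$ for every $x$.

For $i\ne j$, we condition first on $x_{\sim i}$ and then on $x_{\sim j}$ to obtain
\[
\frac{\Cov(x_i,x_j)}{v_iv_j}=\EE\Big[g_i\,\frac{x_j-m_j}{v_j}\Big]
=\EE[g_ig_j]+\EE\Big[g_i\,\frac{x_j-\tanh b_j}{v_j}\Big]
=\EE[g_ig_j]+\EE[w_iK_{ij}w_j].
\]
Let $F=\sum_iu_ig_i$ and $y=(u_iw_i)_{i\in S}$. Then $\EE F=0$ and $\partial_jF=(K^Ty)_j$. Multiplying the last display by $u_iu_j$ and summing,
\[
\sum_{i\ne j}u_iu_j\frac{\Cov(x_i,x_j)}{v_iv_j}\le\EE F^2+\EE\langle y,Ky\rangle\le\Var_\pi(F)+L\,\EE|y|^2 .
\]
Finally, the Poincar\'e inequality for $\pi$ gives
\[
\theta(\kappa)^\eta\Var_\pi(F)\le\EE\sum_j\sech^2(b_j)\,(\partial_jF)^2\le L^2\,\EE|y|^2,
\]
and $\EE|y|^2\le e^{3\eta^2\kappa^2}|u|^2$ by \eqref{eq:w}.
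\end{proof}

\section{Consequences for mixing time}\label{sec:mix}
Let $P_s$ be the Glauber semigroup of $\nu=\nu_{J,h}$. By Jensen's inequality, $\cH_\nu(f)\le\cE_\nu(f,\log f)$. Hence $\Ent_\nu(P_sf)\le e^{-\alpha s}\Ent_\nu(f)$, where $\alpha=\alpha(\nu)$. A standard warm start argument, used for example in \cite{AJKPV1,Wang}, turns this into a bound that does not depend on the field.

\begin{theorem}\label{thm:mix}
For $\epsilon\in(0,1)$, we have $\max_x\|P_s(x,\cdot)-\nu\|_{TV}\le\epsilon$ whenever
\[
s\ge\frac3\alpha\log\frac{2(1+\kappa)n}\epsilon .
\]
Here $1/\alpha\le\chi e^{1+(\kappa-1)\chi}$. If $\nu$ is $\eta$-spectrally independent, then also $1/\alpha\le\theta(\kappa)^{-1-2R}$.
\end{theorem}

\begin{proof}
By time $s_0=\log(2n/\epsilon)\le s/3$, every site has been updated, except on an event of probability at most $\epsilon/2$. Condition on a schedule that updates every site. Looking at the last update of each site, the probability of being at $y$ at time $s_0$ is at most $\prod_i\max_z\nu(y_i\mid z_{\sim i})$. On the other hand, the chain rule gives $\nu(y)\ge\prod_i\min_z\nu(y_i\mid z_{\sim i})$.

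By \eqref{eq:row}, each local field ranges over an interval of length at most $\kappa\sqrt n$, and $\log\nu(y_i\mid z_{\sim i})$ is a $2$-Lipschitz function of it. So the conditional law at time $s_0$ has relative entropy at most $2\kappa n^{3/2}$ with respect to $\nu$. By entropy decay and Pinsker's inequality, its distance to $\nu$ at time $s$ is at most $(\kappa n^{3/2}e^{-2\alpha s/3})^{1/2}\le\epsilon/2$. The bounds on $\alpha$ are Theorems \ref{thm:main} and \ref{thm:si}.
\end{proof}

One step of the discrete time chain contracts entropy by the factor $1-\alpha/n$. The same argument therefore gives mixing in $O(\alpha^{-1}n\log(2(1+\kappa)n/\epsilon))$ steps. We arrive at the following characterization.

\begin{corollary}\label{cor:equiv}
Consider a family of Ising measures, in any dimensions, with uniformly bounded $\|J\|_{OP}$. The following are equivalent, all constants being uniform over the family.
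\begin{enumerate}
\item The measures are $\eta$-spectrally independent for some $\eta<\infty$.
\item The spectral gaps of all their pinnings are bounded away from zero.
\item The entropy tensorization constants of all their pinnings are bounded away from zero.
\item For some $C$, the Glauber dynamics of every pinning is within $\epsilon$ of equilibrium at time $C\log(2n/\epsilon)$, from every initial state and for all $\epsilon\in(0,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:si}, applied to each pinning, shows that 1 implies 3. Theorem \ref{thm:mix} shows that 3 implies 4. The worst-case distance at time $s$ is at least $\frac12e^{-\gamma s}$, so letting $\epsilon\to0$ in 4 gives $\gamma\ge1/C$, which is 2. Finally, 2 implies 1 by \eqref{eq:linear}.
\end{proof}

The quadratic form of the Hamiltonian is essential to Lemma \ref{lem:comp}. We do not know whether 1 implies 2 for general Hamiltonians whose discrete Hessians have bounded norm.

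\section{A comparison theorem for block dynamics}\label{sec:block}
Inequality \eqref{eq:erasure} holds at all temperatures, including those at which mixing is slow. It implies that exactly resampling a small constant fraction of the spins is no more effective than running the Glauber dynamics for a constant time. Let $\gamma_\theta$ be the spectral gap of the discrete time chain that selects each site independently with probability $\theta$ and redraws the selected spins jointly from their conditional law.

\begin{theorem}\label{thm:block}
For every Ising measure with $J\succeq0$ and $\kappa=\|J\|_{OP}>0$, and for $\theta=\theta(\kappa)$,
\[
\gamma_\theta\le\gamma\le\gamma_\theta/\theta .
\]
\end{theorem}

The new part is the first inequality. The second holds for all measures and is a version of a result of Lee \cite{Lee}; we include a short proof.

\begin{proof}
The transition operator $Q$ of the block chain is the average over $S$ of the projections $\EE[\,\cdot\mid X_{S^c}]$. Its Dirichlet form is $\Var(\varphi\mid U_\theta)$, so the first inequality is \eqref{eq:erasure} with $t=\kappa$.

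For the second, we may assume $\lambda=1-\gamma_\theta>0$. Let $Q\varphi=\lambda\varphi$, with $\varphi$ of mean zero and variance one, and put $V=\EE[\varphi(X)\mid U_\theta]$. Then $\EE[V\mid X]=\lambda\varphi$ and $\EE V^2=\lambda$. The function $V_i(X)=\EE[V\mid X,\,i\in S]$ does not depend on $X_i$. Given $X$, apply Bessel's inequality to the independent indicators $\mathbf 1_{i\in S}$. This gives
\[
\gamma\lambda^2\le\cE_\nu(\lambda\varphi,\lambda\varphi)\le\sum_i\EE(\lambda\varphi-V_i)^2\le\frac{1-\theta}\theta\,\EE(V-\lambda\varphi)^2=\frac{1-\theta}\theta\,\lambda(1-\lambda).
\]
Rearranging, $\gamma_\theta\ge\theta\gamma/(1-\theta+\theta\gamma)\ge\theta\gamma$.
\end{proof}

\section{Some examples}\label{sec:ex}
In each example we specify the off-diagonal entries of $J$ and then shift by a multiple of the identity, so that $\kappa$ is the width of the spectrum.

\paragraph{SK model.} Here $J_{ij}\sim\mathcal N(0,\beta^2/n)$, and $\kappa\le4\beta+o(1)$ with high probability. Theorem \ref{thm:main} and Corollary \ref{cor:equiv} therefore apply at every fixed $\beta$ and every field. They reduce mixing to a covariance estimate, but we do not prove a new such estimate for this model.

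\paragraph{Diluted SK model.} Put independent uniform couplings $\pm b/\sqrt{d-1}$ on the edges of a random $d$-regular graph. With high probability the coupling matrix has norm at most $2b+o(1)$, and \eqref{eq:ekz} covers $b<1/4$; see \cite[Section 5]{EKZ}. Let $T$ have entries $\tanh J_{ij}$ and zero diagonal. Wang \cite{Wang} proved that if these entries are smaller than a universal constant, then for all fields
\[
\gamma\ge1-\max\big\{\|T\|_{OP},\,2\|(T_{ij}^2)\|_{OP}\big\}-C\max_i\sum_j|T_{ij}|^3,
\]
with $C$ universal. For $b<1/2$ and large $d$, this gives $1/\chi\ge1-2b-O(d^{-1/2})-o(1)$. Theorem \ref{thm:main} then yields $\alpha\ge\exp(-5b/(1-2b))$ for all sufficiently large $d$. The mixing time is thus $O(\log n)$ with a constant independent of $d$, although the conditional marginals can be as small as $e^{-\Theta(b\sqrt d)}$ even at zero field.

\paragraph{A hyperbolic Coulomb gas.} In this example the covariance bound comes from an identity that is special to one temperature. Let $z_1,\dots,z_n$ be points of the upper half-plane, with imaginary parts $y_i$, whose hyperbolic distances $d_{ij}$ are at least $\delta\in(0,1]$. For arbitrary fugacities $\lambda_i>0$, give a set $A\subseteq[n]$ the weight
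\[
\prod_{i\in A}\lambda_i\prod_{\{i,j\}\subseteq A}\Big|\frac{z_i-z_j}{z_i-\bar z_j}\Big|^2 .
\]
With $x_i=1$ for $i\in A$, this is an Ising model with $J_{ij}=\frac12\log\tanh(d_{ij}/2)$ and an arbitrary field. For a fine net in a large hyperbolic disc, the largest couplings are of order $\log(1/\delta)$ and the largest absolute row sums grow like $\log n$.

Nevertheless, $\kappa$ is bounded in terms of $\delta$. Indeed, $|J_{ij}|\le C_\delta\sech^2(d_{ij}/2)=4C_\delta\,y_iy_j/|z_i-\bar z_j|^2$. The hyperbolic discs of radius $\delta/2$ about the points are disjoint, so comparing the sum with an integral gives
\[
\sum_{j\ne i}|J_{ij}|\sqrt{y_j}\le C_\delta'\int_0^\infty\!\!\int_\RR\frac{y_i\,v^{3/2}}{u^2+(y_i+v)^2}\,\frac{du\,dv}{v^2}=C_\delta'\,\pi^2\sqrt{y_i},
\]
and Schur's test applies.

By Cauchy's determinant formula, the weight of $A$ is the principal minor indexed by $A$ of the Hermitian matrix with entries $2\sqrt{-1}\,(\lambda_i\lambda_jy_iy_j)^{1/2}/(z_i-\bar z_j)$. So $A$ is a determinantal process with a Hermitian kernel $0\preceq M\preceq\Id$. Hence $\Var(X_i)=4M_{ii}(1-M_{ii})$, and $\Cov(X_i,X_j)=-4|M_{ij}|^2$ for $i\ne j$. Since $M^2\preceq M$, the absolute row sums of the covariance matrix are at most $2$, and so $\chi\le2$. By Theorem \ref{thm:mix}, the single-site dynamics mixes in time $O_\delta(\log n)$, uniformly in the points and the fugacities.

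\appendix
\section{Sharpness of the exponents}\label{sec:sharp}
Consider the Curie--Weiss interaction $J=\frac\kappa n\mathbf 1\mathbf 1^T$ at zero field. For $n=2$ we have $\chi\le2$ and may take $\eta=2$, while the test function $x_1+x_2$ gives $\gamma\le1-\tanh(\kappa/2)$. So the dependence on $\kappa$ cannot be removed from either theorem.

Now fix $\kappa>1$ and let $n\to\infty$ through odd integers. Let $m>0$ solve $m=\tanh(\kappa m)$, and put
\[
B=\frac{\kappa m^2}2-I(m),\qquad I(r)=\sum_{k\ge1}\frac{r^{2k}}{2k(2k-1)}.
\]
Here $I$ is the rate function for the average of uniform signs, and $\pm m$ are the maximizers of $\kappa r^2/2-I(r)$ on $[-1,1]$. By Stirling's formula, $|\frac1n\sum_iX_i|\to m$ in probability, and $\nu(|\sum_ix_i|=1)=e^{-Bn+o(n)}$. The test function $\mathrm{sign}(\sum_ix_i)$ has variance one, so
\[
\gamma\le n\,\nu\Big(\Big|\sum_ix_i\Big|=1\Big)=e^{-Bn+o(n)}.
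\]

For a ferromagnetic model in any field $h$, the FKG inequality and a theorem of Ding, Song and Sun \cite{DSS} give $0\le\Cov_{\nu_{J,h}}(X_i,X_j)\le\EE_{\nu_{J,0}}[X_iX_j]$. Hence $\chi=\frac1n\EE_{\nu_{J,0}}(\sum_iX_i)^2=(m^2+o(1))n$. Using $\kappa m^2=mI'(m)=\sum_{k\ge1}m^{2k}/(2k-1)$, we find
\[
B=\sum_{k\ge2}\frac{m^{2k}}{2k-1}\Big(\frac12-\frac1{2k}\Big)\ge\frac14(\kappa-1)m^2 .
\]
Therefore $\gamma\le\exp(-(\frac14-o(1))(\kappa-1)\chi)$. For every $\kappa>1$, the exponent in \eqref{eq:main} is thus optimal up to a factor of four.

Finally, every measure of full support on $\{\pm1\}^n$ is $n$-spectrally independent, and $B\ge\kappa/2-I(1)=\kappa/2-\log2$. With $\eta=n$, this gives $\log(1/\gamma)\ge(\kappa/2-\log2-o(1))\eta$. In the other direction, \eqref{eq:sigap} says that $\log(1/\gamma)\le(\kappa/2+O(\log(2+\kappa)))\eta$ for every $\eta$-spectrally independent Ising measure. The two coefficients of $\eta$ agree to leading order as $\kappa\to\infty$.

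\end{document}
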